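\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\St}{\mathop{\rm St}\nolimits}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pure $O$-sequences with prescribed gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pure $O$-sequence counts, degree by degree, the divisors of finitely many
monomials of a common degree. The Interval Conjecture of Boij, Migliore,
Mir\'o-Roig, Nagel and Zanello predicted that, once all entries but one of such
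a sequence are fixed, the possible values of the remaining entry form an
interval. This is true in two variables. An example of Constantinescu and
Varbaro, in which one value is skipped, refutes it in four variables.

In this paper we settle the case of three variables. The conjecture is false
there, and no weakened form of it survives: in any number $n\ge 3$ of variables,
the possible values of one entry can form, up to translation, any nonempty finite
set of integers. Likewise, $d$ entries can range jointly over a translate of any
nonempty finite subset of $\Z^d$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\subsection{Motivation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article concerns the Hilbert series of the polynomial spaces that are
spanned by all the derivatives of finitely many monomials of one degree. Such a
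space has a monomial basis, so the subject can be set up in combinatorial terms.

An {\bf order ideal} is a finite nonempty set $\CO$ of monomials that contains
every divisor of each of its members. We put
$$
h_j(\CO):=\#\{\mu\in\CO:\ \deg\mu=j\}.
$$
The order ideal is {\bf pure}, of {\bf socle degree} $e$, if each of its maximal
monomials (with respect to divisibility) has degree $e$. In that case
$$
h(\CO):=(h_0(\CO),h_1(\CO),\ldots,h_e(\CO))
$$
is called a {\bf pure $O$-sequence}. Its entry $h_1$ is the number of variables
that occur in $\CO$.

These sequences were introduced by Stanley \cite{S77}. In Commutative Algebra,
they are the Hilbert functions of the Artinian level algebras defined by
monomials. In Matroid Theory, they are the subject of Stanley's conjecture that
the $h$-vector of every matroid is a pure $O$-sequence; see \cite{Oh} for its
present state. They also record the face numbers of pure simplicial complexes,
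and the existence of block designs. We refer to the memoir \cite{BMMNZ} and the
survey \cite{MNZ} for these connections.

Pure $O$-sequences satisfy some general inequalities, such as those of Hibi
\cite{H89}, but no numerical description of them is known. In place of such a
description, Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ} proposed
a convexity property, modelled on a conjecture of Zanello \cite{Z09} for
arbitrary level algebras. Let
$$\eps_i$$
be the sequence that has $1$ in degree $i$ and $0$ elsewhere.

\medskip\noindent
{\bf Interval Conjecture.} {\it If $h$ and $h+a\eps_i$ are pure $O$-sequences for
some integer $a>0$, then $h+c\eps_i$ is a pure $O$-sequence for every integer
$0\le c\le a$.}
\medskip

The next theorem gathers the relevant known results. None of them is needed in
our proofs.

\begin{theorem}[\cite{BMMNZ,I84,CV}]\label{th:known}
\hfill
\begin{enumerate}
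\item The Interval Conjecture holds in socle degree $e\le 3$.
\item It holds in at most two variables.
\item It fails in four variables: the sequence $(1,4,10,13,a,9,3)$ is a pure
$O$-sequence for $a=12$ and for $a=14$, but not for $a=13$.
\end{enumerate}
\end{theorem}

The first part is an ingredient in the proof of Stanley's conjecture in rank
three by H\`a, Stokes and Zanello \cite{HSZ}. The third part, due to
Constantinescu and Varbaro \cite{CV}, is the result closest to ours. Pastine and
Zanello \cite{PZ} have shown that the corresponding property fails also for the
$f$-vectors of pure simplicial complexes. To our knowledge, the case of three
variables has remained open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Intermediate values}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{th:known} leaves room for the possibility that gaps are small
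accidents. One is thus led to ask:

\begin{itemize}
\item Does the Interval Conjecture hold in three variables?
\item For a fixed number $n\ge3$ of variables, is there a bound on the length of
the gaps, or on their number?
\item If several entries are allowed to vary together, does the set of their
possible values obey any restriction?
\end{itemize}

Our main result gives a negative answer to all three questions.

\begin{theorem}\label{th:main}
Let $n\ge3$ and $d\ge1$, and let $S$ be a finite subset of\/ $\Z^d$ that contains
the origin. Then there are a pure $O$-sequence
$$h=(1,\,n,\,n+2,\,h_3,\ldots,h_e)$$
and distinct degrees $i_1,\ldots,i_d\in\{4,\ldots,e-2\}$ such that, for every
$c\in\Z^d$,
$$
h+\sum_{l=1}^d c_l\,\eps_{i_l}\ \hbox{ is a pure $O$-sequence}
\quad\Longleftrightarrow\quad c\in S.
$$
\end{theorem}

Take $d=1$ and $S=\{0,2\}$, and combine with Theorem~\ref{th:known}(2). We find
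that the Interval Conjecture holds in $n$ variables if and only if $n\le2$. An
explicit counterexample in three variables is given in Example~\ref{ex:small}.

The proof has two stages.

In the first one (Section~\ref{sec:layers}), we study order ideals in $x,y,z$ that
omit $z^2$. Such an ideal consists of two nested layers, and each layer is encoded
by a subdivision of an interval. The Hilbert series determines the lengths of
the long pieces of the two subdivisions. It does not tell us in which order
the pieces occur, or to which layer they belong.

In the second one (Section~\ref{sec:packing}), we choose these lengths so that the
nesting of the layers becomes an exact packing problem. Changing one entry of the
Hilbert series by one trades two equal lengths $m,m$ for the lengths $m-1,m+1$.
We then build a packing problem, from the orientations of a graph, that can be
solved for the prescribed numbers of trades and for no others.

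\begin{remark}
Throughout, $r_+:=\max\{r,0\}$. A list may contain repeated entries, and these are
counted with multiplicity.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:layers}Two-layer order ideals}
\subsection{A review of staircases}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an integer $e\ge3$, and list the monomials of degree $e-1$ in $x,y$ as
$$
\mu_p:=x^{p-1}y^{e-p},\qquad 1\le p\le e.
$$
A nonempty set $C\subset\{1,\ldots,e\}$ cuts the real interval $[0,e+1]$ into
$\#C+1$ closed intervals, which we call the {\bf parts} of $C$. The length of a
part $P$ is denoted by $|P|$; note that $1\le|P|\le e$. The {\bf staircase} of $C$
is the order ideal
$$
\St(C):=\{\nu:\ \nu\hbox{ divides }\mu_p\hbox{ for some }p\in C\}.
$$
The following formula is the monomial form of the classical description of level
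algebras in two variables \cite{I84}. We include its short proof.

\begin{proposition}\label{pr:stair}
For $-1\le j\le e-1$,
$$
h_j(\St(C))=j+1-\sum_{P}\,(|P|-e+j)_+,
$$
where $P$ runs over the parts of $C$.
\end{proposition}

\begin{proof}
For $j=-1$ both sides vanish. Let $j\ge0$. The monomial $x^ay^{j-a}$ divides
$\mu_p$ exactly when $a+1\le p\le a+e-j$. So it lies outside $\St(C)$ exactly when
the window $\{a+1,\ldots,a+e-j\}$ misses $C$. As $a$ runs from $0$ to $j$, we obtain
every window of $e-j$ consecutive integers in $\{1,\ldots,e\}$. A window misses $C$
if and only if it lies in the interior of a part. The interior of $P$ contains
$|P|-1$ integers, and hence $(|P|-e+j)_+$ windows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Definition and analysis of two-layer ideals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

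The class that we need is slightly larger than that of the pure order ideals
without $z^2$. The two exceptional monomials below matter only when we pass to
more than three variables.

\begin{definition}
A {\bf two-layer ideal} is an order ideal $\CO$ in $x,y,z$ such that $z\in\CO$,
$z^2\notin\CO$, and each maximal monomial of $\CO$ either has degree $e$ or is one
of $x^{e-1},y^{e-1}$. Its {\bf cut sets} are
$$
C_0:=\{p:\ \mu_p\in\CO\},\qquad C_1:=\{p:\ z\mu_p\in\CO\}.
$$
\end{definition}

\begin{definition}
Let $\emptyset\ne C_1\subset C_0\subset\{1,\ldots,e\}$. The parts of $C_0$ are called
{\bf lower}, and those of $C_1$ {\bf upper}. Their {\bf weights} are
$$
\wt(P):=|P|\quad\hbox{if $P$ is lower},\qquad
\wt(P):=|P|-1\quad\hbox{if $P$ is upper}.
$$
The pair $(C_0,C_1)$ is {\bf layered} if every $p\in C_0\setminus C_1$ is an endpoint
of a lower part of length one.
\end{definition}

Every lower part lies in exactly one upper part. An interval that is a part of
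both $C_0$ and $C_1$ is counted twice, once as lower and once as upper.

We also attach some numbers to an arbitrary sequence $h$. Put
$$
\Delta_h(s):=2(e-s)+1-h_{e-s}\quad(1\le s\le e),\qquad \Delta_h(e+1):=0,
$$
and
$$
N_h(s):=\Delta_h(s-1)-2\Delta_h(s)+\Delta_h(s+1)\quad(2\le s\le e).
$$
These numbers depend only on $h_0,\ldots,h_{e-1}$.

\begin{theorem}\label{th:layers}
\hfill
\begin{enumerate}
\item The cut sets of a two-layer ideal $\CO$ form a layered pair, and
$$
h_j(\CO)=2j+1-\sum_P\,(\wt(P)-e+j)_+,\qquad 0\le j\le e-1,
$$
where $P$ runs over all lower and upper parts.
\item For $2\le s\le e$, the number of parts of weight $s$ is $N_h(s)$, where
$h_j:=h_j(\CO)$. In particular, $N_h(s)\ge0$.
\item Every layered pair is the pair of cut sets of a pure two-layer ideal $\CO$
with $h_e(\CO)=\#C_1+u$, where $u$ is the number of lower parts of length one.
\end{enumerate}
\end{theorem}

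\begin{proof}
1. Write $\CO=\CO_0\sqcup z\CO_1$, where $\CO_0,\CO_1$ are order ideals in $x,y$. A
maximal monomial that is divisible by $z$ has the form $z\mu_p$. Hence
$C_1\ne\emptyset$ and $\CO_1=\St(C_1)$. Clearly $C_1\subset C_0$. A member of $\CO_0$
of degree at most $e-1$ divides a maximal monomial of $\CO$, and therefore divides
a member of $\CO_0$ of degree $e-1$. Thus $\CO_0$ agrees with $\St(C_0)$ in degrees
at most $e-1$. The formula follows by applying Proposition~\ref{pr:stair} to $C_0$ in
degree $j$ and to $C_1$ in degree $j-1$.

Let $p\in C_0\setminus C_1$. If $p=1$ or $p=e$, then $[0,1]$, respectively $[e,e+1]$,
is a lower part. Otherwise $\mu_p$ is divisible by $xy$ and is not maximal. Since
$z\mu_p\notin\CO$, one of $x\mu_p,y\mu_p$ lies in $\CO$. In the first case
$\mu_{p+1}\in\CO$, and in the second $\mu_{p-1}\in\CO$. So the pair is layered.

\smallskip\noindent
2. By the first part, $\Delta_h(s)=\sum_P(\wt(P)-s)_+$ for $1\le s\le e$. The same
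holds for $s=e+1$, since no weight exceeds $e$. The second difference of
$s\mapsto(w-s)_+$ equals $1$ at $s=w$ and vanishes elsewhere.

\smallskip\noindent
3. Let $\CO$ consist of the divisors of the monomials
$$
z\mu_p\quad(p\in C_1),\qquad\quad
x^qy^{e-q}\quad(\hbox{$[q,q+1]$ a lower part}).
$$
These are $\#C_1+u$ distinct monomials of degree $e$, so $\CO$ is a pure two-layer
ideal with the stated value of $h_e$. Its second cut set is $C_1$. The divisors of
$x^qy^{e-q}$ of degree $e-1$ are the $\mu_p$ with
$p\in\{q,q+1\}\cap\{1,\ldots,e\}$. So its first cut set consists of $C_1$ and the
endpoints, other than $0$ and $e+1$, of the lower parts of length one. As the pair
is layered, this set is $C_0$.
\end{proof}

The next lemma shows that a few entries of a pure $O$-sequence can force the
two-layer structure.

\begin{lemma}\label{lem:force}
Let $\CO$ be a pure order ideal in $n\ge3$ variables, of socle degree $e\ge3n$,
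and let $h:=h(\CO)$. Assume that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $n=3$, $\ h_2=5$ and $h_{e-1}>2h_e$;
\item[\rm(b)] $h_3=n+4$ and $h_{e-1}>2h_e+n^23^{n-1}$.
\end{enumerate}
Then three of the variables can be named $x,y,z$ in such a way that the members
of $\CO$ involving only $x,y,z$ form a two-layer ideal $\CO'$, and
$$
h_j(\CO')=h_j-(n-3),\qquad 1\le j\le e-1.
$$
\end{lemma}

\begin{proof}
By purity, $h_{e-1}$ is at most the sum, over all maximal monomials, of the number
of variables that they involve.

\smallskip\noindent
(a) Exactly one quadratic monomial is missing from $\CO$. If it were a product of
two distinct variables, every member of $\CO$ would involve at most two variables,
and we would have $h_{e-1}\le2h_e$. So it is a square, which we call $z^2$.

\smallskip\noindent
(b) At most $n3^{n-1}$ monomials of degree $e$ have fewer than two exponents that
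are $\ge3$. If every other maximal monomial involved only two variables, we would
have $h_{e-1}\le2h_e+n^23^{n-1}$. Hence we may name the variables so that
$x^3y^3z\in\CO$. We call the other $n-3$ variables {\it new}.

A new variable $w$ divides a maximal monomial. Since $e\ge3n$, some variable has
exponent at least $3$ in that monomial. So there is a variable $\phi(w)$, possibly
$w$ itself, with $w\,\phi(w)^2\in\CO$. These $n-3$ cubics are distinct, and they
differ from the seven cubic divisors of $x^3y^3z$. As $h_3=n+4$, the ideal $\CO$
contains no further cubics. In particular,
\begin{equation}\label{eq:cubes}
t^3\in\CO\quad\Longrightarrow\quad
t\in\{x,y\},\ \hbox{ or $t$ is new and $\phi(t)=t$}.
\end{equation}

Let $\gamma$ be a maximal monomial that is divisible by a new variable. We claim
that $\gamma=w\,\phi(w)^{e-1}$ for some new $w$. No squarefree cubic in $\CO$ is
divisible by a new variable, so $\gamma$ involves at most two variables. Let $t$ be
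a variable of largest exponent in $\gamma$; then (\ref{eq:cubes}) applies to $t$.
If $\gamma=t^e$, the claim follows. Otherwise $\gamma=w^at^{e-a}$ with $w\ne t$ and
$a\ge1$. The cubic $wt^2\in\CO$ is divisible by a new variable, so $w$ is new and
$\phi(w)=t$. If $a\ge2$, then $w^2t\in\CO$ shows in the same way that $t$ is new and
$\phi(t)=w$, contrary to (\ref{eq:cubes}). This proves the claim.

Now let $w$ be any new variable. By the claim and (\ref{eq:cubes}), either
$w\,\phi(w)^{e-1}\in\CO$, or $w^{e-1}\in\CO$ and $\phi(w)=w$. In both cases
$w\,\phi(w)^{e-2}\in\CO$ and $\phi(w)^3\in\CO$. By (\ref{eq:cubes}) again,
$\phi(w)$ is $x$, or $y$, or a new variable fixed by $\phi$. It follows that, for
$1\le j\le e-1$, the members of $\CO$ of degree $j$ that are divisible by a new
variable are exactly the monomials $w\,\phi(w)^{j-1}$, and that these $n-3$
monomials are distinct. This gives the formula for $h_j(\CO')$.

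Since $\phi(w)\ne z$ for all $w$, no cubic in $\CO$ is divisible by $z^2$, and so
$z^2\notin\CO$ by purity. Finally, a maximal monomial of $\CO'$ that is not maximal
in $\CO$ divides some $w\,\phi(w)^{e-1}\in\CO$, and hence equals $x^{e-1}$ or
$y^{e-1}$. So $\CO'$ is a two-layer ideal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:packing}Packing sequences}
\subsection{Packings into triples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The problem that we encode is a variant of the {\sc 3-Partition} problem of Garey
and Johnson \cite{GJ}. Two devices used below are standard in that setting: size
restrictions that allow only three items in a bin, and numbers whose digits
record combinatorial data.

\begin{definition}
Let $L\ge2$. A {\bf packing datum} of order $L$ consists of a list
$A=(a_1,\ldots,a_{3L})$ of integer {\bf items} and a list $B=(b_1,\ldots,b_L)$ of
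integer {\bf targets} such that, for some integer $T\ge2$,
\begin{enumerate}
\item[\rm(P1)] $T\le a_k\le2T$ for all $k$, and $3T\le b_f\le4T-3$ for all $f$;
\item[\rm(P2)] $|b_f-b_{f'}|\ge3L$ whenever $f\ne f'$;
\item[\rm(P3)] $\sum_ka_k=\sum_fb_f$.
\end{enumerate}
The datum is {\bf solvable} if $A$ can be split into $L$ triples with sums
$b_1,\ldots,b_L$. Its {\bf packing sequence} $h(A,B)=(h_0,\ldots,h_e)$ is given by
$e:=\sum_fb_f+2L-1$ and
\begin{eqnarray*}
h_j&:=&2j+1-\sum_k\,(a_k-e+j)_+-\sum_f\,(b_f+1-e+j)_+,\qquad 0\le j\le e-1,\\
h_e&:=&3L-1.
\end{eqnarray*}
\end{definition}

By (P1), $e\ge3TL+2L-1\ge6T+3$. From this and (P3) we get
\begin{equation}\label{eq:ends}
(h_0,h_1,h_2,h_3)=(1,3,5,7),\qquad h_{e-1}=7L-3,\qquad h_{e-1}-2h_e=L-1.
\end{equation}
Moreover, for $h=h(A,B)$, the number $N_h(s)$ is the multiplicity of $s$ in the list
\begin{equation}\label{eq:list}
a_1,\ldots,a_{3L},\ b_1+1,\ldots,b_L+1.
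\end{equation}

\begin{theorem}\label{th:pack}
For a packing datum $(A,B)$, the following are equivalent.
\begin{enumerate}
\item The datum is solvable.
\item $h(A,B)$ is a pure $O$-sequence.
\item Some two-layer ideal $\CO$ satisfies $h_j(\CO)=h_j(A,B)$ for all $j<e$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Cut $[0,e+1]$ into upper parts of lengths $b_1+2,\ldots,b_L+2$. If
$a,a',a''$ is the triple with sum $b_f$, cut the $f$th upper part into lower parts
of lengths
$$a,\ 1,\ a',\ 1,\ a'',$$
in this order. The resulting pair is layered. It has $\#C_1=L-1$ and $2L$ lower parts
of length one, and its other weights form the list (\ref{eq:list}). By parts 1 and~3
of Theorem~\ref{th:layers}, there is a pure order ideal $\CO$ with $h(\CO)=h(A,B)$.

\smallskip\noindent
$2\Rightarrow3$. This follows from (\ref{eq:ends}) and Lemma~\ref{lem:force}(a).

\smallskip\noindent
$3\Rightarrow1$. Call a part of $\CO$ {\it long\/} if its weight is at least $2$. By
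Theorem~\ref{th:layers}(2), the weights of the long parts form the list
(\ref{eq:list}). Their sum is $2\sum_fb_f+L=2(e+1)-3L$. The sum of all the weights is
$2(e+1)$ minus the number of upper parts. Hence
\begin{equation}\label{eq:units}
\hbox{there are fewer than $3L$ lower parts of length one.}
\end{equation}

We claim that each weight $b_f+1$ belongs to an upper part. Suppose that it belongs to
a lower part $P$, and let $U$ be the upper part that contains $P$. Then
$\wt(U)\ge b_f>2T$, so $\wt(U)=b_{f'}+1$ for some $f'$. We have $f'\ne f$, since
$b_f+1$ occurs only once in (\ref{eq:list}). By (P1),
$$
0\le|U|-|P|=b_{f'}+1-b_f<T.
$$
Every long part has length at least $T$, so the rest of $U$ is filled with lower parts
of length one. Now (\ref{eq:units}) gives $-1\le b_{f'}-b_f\le3L-2$, which
contradicts (P2). This proves the claim.

We thus have upper parts $U_1,\ldots,U_L$ of lengths $b_f+2$. These lengths add up to
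$e+1$, so there are no other upper parts. Consequently, the items are the lengths of
the long lower parts. Since $|U_f|<4T$, each $U_f$ contains at most three of these
$3L$ parts, and so it contains exactly three. Let $\sigma_f$ be the sum of their
lengths.

Two long lower parts inside $U_f$ cannot share an endpoint. Indeed, that point would
lie in $C_0\setminus C_1$ without being an endpoint of a lower part of length one,
whereas the pair $(C_0,C_1)$ is layered. Hence $\sigma_f+2\le|U_f|$, that is,
$\sigma_f\le b_f$. By (P3), equality holds for every $f$.
\end{proof}

Theorem~\ref{th:pack} already refutes the Interval Conjecture in three variables.
The mechanism is the identity
\begin{equation}\label{eq:trade}
(m+1-s)_++(m-1-s)_+-2(m-s)_+=
\left\{\begin{array}{ll}1,&s=m,\\0,&s\in\Z\setminus\{m\}.\end{array}\right.
\end{equation}
It shows that replacing two items $m,m$ by $m-1,m+1$ lowers the entry of degree $e-m$
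in the packing sequence by one, and changes no other entry.

\begin{example}\label{ex:small}\rm
Let $L=4$, $T=399$ and $B=(1509,1524,1552,1569)$. For $c=0,1,2$, let $A(c)$ consist of
the eight large items
$$520,\ 524,\ 536,\ 568,\ 584,\ 589,\ 600,\ 633,$$
together with $c$ copies of $399$, $c$ copies of $401$, and $4-2c$ copies of $400$.
Each $(A(c),B)$ is a packing datum with $e=6161$. The three packing sequences differ
only in degree $5761$, where they take the values $5611-c$.

Any three large items add up to at least $1580$. So in a solution each triple has two
large items and one small item. The only candidates are these:
$$
\begin{array}{c|c|c}
\hbox{target}&\hbox{first option}&\hbox{second option}\\ \hline
1509&520+589+400&524+584+401\\
1524&524+600+400&536+589+399\\
1552&568+584+400&520+633+399\\
1569&536+633+400&568+600+401
\end{array}
$$
Each large item may be used only once, so a solution takes all four triples from the
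same column. The datum is therefore solvable for $c=0$ and $c=2$, but not for $c=1$.
By Theorem~\ref{th:pack}, the values $5609$ and $5611$ give pure $O$-sequences in three
variables, and the value $5610$ does not.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Construction and analysis of sequences with prescribed gaps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two solutions in Example~\ref{ex:small} correspond to the two cyclic orientations
of a $4$-cycle. In general we use a graph with one admissible orientation for each
prescribed point.

Let $n,d,S$ be as in Theorem~\ref{th:main}. Choose $c^*\in\Z^d$ so that all the vectors
in
$$\Sigma:=\{c^*-c:\ c\in S\}$$
have positive coordinates. List the members of $\Sigma$ as $c^{(1)},\ldots,c^{(r)}$,
repeating some of them if necessary so that $r\ge n^23^n$.

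Let $G$ be the graph that consists of two vertices $u,v$ and $r$ internally disjoint
paths from $u$ to $v$. The $s$th path is made of $d$ consecutive blocks, and its $l$th
block has $2c^{(s)}_l$ edges, which receive the {\bf colour} $l$. Every path has
positive even length, so $G$ is simple and bipartite. We use the following notation:
\begin{itemize}
\item $V$ is the vertex set, $L$ is the number of edges, and $L_l$ is the number of
edges of colour $l$;
\item $\delta:V\to\{0,1\}$ is the proper $2$-colouring of the vertices with
$\delta(u)=\delta(v)=0$;
\item an edge $f$ has colour $l(f)$, and runs from $f^-$ to $f^+$ when its path is
traversed from $u$ to $v$.
\end{itemize}
Put $D:=1+d+\#V$. Assign the numbers $4,4^2,\ldots,4^{D-1}$ bijectively to the colours
and the vertices, and write $\kappa(l)$ and $\kappa(w)$ for the numbers assigned to a
colour $l$ and a vertex $w$. Finally, set
$$
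Q:=3L+1,\qquad T:=4^DQ,\qquad m_l:=T+Q\kappa(l).
$$

\begin{definition}
Call $c\in\Z^d$ {\bf feasible} if $0\le2c_l\le L_l$ for every $l$. For feasible $c$, the
list $A(c)$ consists of the following items.
\begin{enumerate}
\item For each colour $l$, there are $L_l$ {\bf fillers}: $c_l$ copies of $m_l-1$,
$c_l$ copies of $m_l+1$, and $L_l-2c_l$ copies of $m_l$.
\item For each vertex $w$, there are $\deg w$ {\bf tokens}. One of them is {\bf marked}
if $w\ne v$, and $r-1$ of them are marked if $w=v$. An unmarked token equals
$T+Q\kappa(w)$, and a marked one equals $T+Q(\kappa(w)+1)+\delta(w)$.
\end{enumerate}
The list $B$ has one target for each edge $f$, namely
$$
b_f:=3T+Q\bigl(\kappa(l(f))+\kappa(f^-)+\kappa(f^+)+1\bigr)+\delta(f^+).
$$
\end{definition}

Note that every member of $\Sigma$ is feasible, and so is the origin.

\begin{proof} (Theorem~\ref{th:main}). We argue in five parts. Each item has been
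written as $T+Q\cdot\hbox{code}+\hbox{residue}$, and each target as
$3T+Q\cdot\hbox{code}+\hbox{residue}$. Every code is a sum of distinct numbers among
$1,4,\ldots,4^{D-1}$. The residue of an item lies in $\{-1,0,1\}$, and that of a target
in $\{0,1\}$.

\smallskip
{\bf Part I: $(A(c),B)$ is a packing datum for every feasible $c$.}
There are $L$ fillers and $2L$ tokens. Every code is positive and less than $4^D/3$,
which gives (P1). Since $G$ is simple, distinct targets have distinct codes. They
therefore differ by at least $Q-1=3L$, which is (P2).

For (P3) we compare codes and residues separately. In each of the two lists,
$\kappa(l)$ occurs $L_l$ times and $\kappa(w)$ occurs $\deg w$ times. The summand $1$
occurs $L$ times in $B$, and once for each marked token in $A(c)$. As $G$ has $L-r$
vertices other than $u$ and $v$, there are $(L-r)+1+(r-1)=L$ marked tokens. The residues
of the fillers cancel. The residues of the tokens add up to the number of vertices $w$
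with $\delta(w)=1$. So do those of the targets, because each such vertex is $f^+$ for
exactly one edge $f$.

\smallskip
{\bf Part II: for feasible $c$, the datum $(A(c),B)$ is solvable if and only if
$c\in\Sigma$.}
Suppose that three items add up to $b_f$. The sum of their residues differs from
$\delta(f^+)$ by at most $4$, and $4<Q$. Hence their codes add up to the code of $b_f$.
No carry occurs in base $4$ when three codes are added. Comparing digits, we see that
the triple consists of a filler of colour $l(f)$, a token of $f^-$ and a token of $f^+$,
and that exactly one of the two tokens is marked.

Given a solution, direct each edge towards the endpoint that supplies the marked token.
The indegree of a vertex is then the number of its marked tokens. Each vertex other than
$u,v$ has indegree one, so each of the $r$ paths is directed from one end to the other.
As $u$ has indegree one, exactly one path, say the $s$th, is directed from $v$ to $u$.

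We now read off the residue of the filler that is used for an edge $f$. If $f$ is not on
the $s$th path, the marked token has residue $\delta(f^+)$, and the filler has residue
$0$. If $f$ is on the $s$th path, the filler has residue $\delta(f^+)-\delta(f^-)$, which
is alternately $+1$ and $-1$ along the path. The $l$th block of this path has
$2c_l^{(s)}$ consecutive edges. So the solution uses exactly $c_l^{(s)}$ copies of
$m_l+1$ and $c_l^{(s)}$ copies of $m_l-1$. Hence $c=c^{(s)}$.

Conversely, let $c=c^{(s)}$. Direct the $s$th path from $v$ to $u$, and all the other
paths from $u$ to $v$. Give each edge a marked token of its head, an unmarked token of
its tail, and the filler of its colour with the residue just computed. This uses every
item once, and solves the datum.

\smallskip
{\bf Part III: the sequences.}
Let $e$ be the last degree of $h(A(0),B)$, and put $i_l:=e-m_l$. These degrees are
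distinct. They lie in $\{4,\ldots,e-2\}$, because $T\le m_l\le2T$ and $e\ge6T+3$. For an
arbitrary $c\in\Z^d$, define
$$
g^c:=h(A(0),B)-\sum_{l=1}^dc_l\,\eps_{i_l},\qquad\quad
\widehat g^{\,c}:=g^c+(n-3)\,(0,1,1,\ldots,1).
$$
By (\ref{eq:trade}), $g^c=h(A(c),B)$ whenever $c$ is feasible. In the list
(\ref{eq:list}) for $(A(0),B)$, the number $m_l$ occurs $L_l$ times, and all other
entries are at distance at least $Q-1$ from it. Therefore, for every $c\in\Z^d$,
\begin{equation}\label{eq:mult}
N_{g^c}(m_l)=L_l-2c_l,\qquad N_{g^c}(m_l+1)=c_l.
\end{equation}

\smallskip
{\bf Part IV: $\widehat g^{\,c}$ is a pure $O$-sequence if and only if $c\in\Sigma$.}
Let $c\in\Sigma$. By Part II and Theorem~\ref{th:pack}, $g^c$ is the sequence of a pure
order ideal in three variables. Adjoin $n-3$ further variables and their powers up to the
$e$th. This yields a pure order ideal with sequence $\widehat g^{\,c}$.

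Conversely, let $\widehat g^{\,c}=h(\CO)$ for a pure order ideal $\CO$. By
(\ref{eq:ends}) and $L\ge r\ge n^23^n$,
$$
h_1(\CO)=n,\qquad h_3(\CO)=n+4,\qquad
h_{e-1}(\CO)-2h_e(\CO)=L-n+2>n^23^{n-1},
$$
and $e\ge L\ge3n$. So Lemma~\ref{lem:force}(b) provides a two-layer ideal $\CO'$ with
$h_j(\CO')=g^c_j$ for all $j<e$. By Theorem~\ref{th:layers}(2), the numbers in
(\ref{eq:mult}) are nonnegative, which means that $c$ is feasible. Hence
$g^c=h(A(c),B)$. By the implication $3\Rightarrow1$ of Theorem~\ref{th:pack}, the datum
$(A(c),B)$ is solvable, and Part II gives $c\in\Sigma$.

\smallskip
{\bf Part V: conclusion.}
Put $h:=\widehat g^{\,c^*}$. This sequence begins with $1,n,n+2$, and
$$
h+\sum_{l=1}^dc_l\,\eps_{i_l}=\widehat g^{\,c^*-c}.
$$
By Part IV, the right-hand side is a pure $O$-sequence exactly when $c^*-c\in\Sigma$, that
is, when $c\in S$. Since $0\in S$, the sequence $h$ itself is pure.
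\end{proof}

\begin{remark}
The socle degrees in our construction are large, and we have not tried to find the least
socle degree in which the Interval Conjecture fails in three variables. The sequences
constructed here are not claimed to be $h$-vectors of matroids, so Theorem~\ref{th:main}
does not decide Stanley's conjecture.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
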